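\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\D}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\w}{W^{1,2}_0(\Omega)}
\newcommand{\linf}{L^\infty(\Omega)}
\newcommand{\dis}{\displaystyle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Singular elliptic equations with large exponent]{A short proof of the
asymptotic behavior of singular elliptic equations with large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Durastanti on the limit, as
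$n\to\infty$, of the solutions of the homogeneous Dirichlet problem for
$$
-\dive(M(x)\D u_n)=\frac{f}{u_n^{\,n}}\quad\text{in }\Omega .
$$
If $f$ is bounded, positive in $\omega\subset\subset\Omega$ and zero elsewhere,
then $u_n$ tends to $1$ in $\omega$ and the right hand side tends to a measure
on $\partial\omega$. One test function replaces both the local De Giorgi
iteration and the Green function estimate of the original proof, and $f$ only
has to be positive almost everywhere in $\omega$. We also give short proofs of
the other three theorems stated with it, two of which concern the equation
$-\Delta v+|\D v|^2/v=f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper is about the behavior, for large $\gamma$, of the positive solutions
of the singular problem
\begin{equation}\label{pb}
\begin{cases}
\dis -\dive(M(x)\D u)=\frac{f}{u^\gamma} & \text{in }\Omega,\\
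u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is open and bounded, $M$ is a bounded elliptic matrix
and $f\ge0$ is a bounded function.

For fixed $\gamma$ the problem is well understood. Classical solutions for
smooth data go back to Stuart \cite{STU} and to Crandall, Rabinowitz and Tartar
\cite{CRT}. Lazer and McKenna \cite{LM} showed that they may have infinite
energy when $\gamma\ge3$. For measurable coefficients and $\gamma\ge 1$,
Boccardo and Orsina \cite{BO} constructed a solution in
$W^{1,2}_{\rm loc}(\Omega)$ such that $u^{(\gamma+1)/2}\in\w$. A survey is given
in \cite{OP}.

When $M$ is the identity, $v=u^{\gamma+1}/(\gamma+1)$ solves
\begin{equation}\label{pbB}
-\Delta v+B\,\frac{|\D v|^2}{v}=f\quad\text{in }\Omega
\end{equation}
with $B=\gamma/(\gamma+1)$. Existence results for \eqref{pbB} can be found in
\cite{B} for small $B$ and nonnegative data, and in \cite{ACLMOP} for every
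$B>0$ and data locally bounded away from zero. The value $B=1$ corresponds to
$\gamma=\infty$.

The limit $\gamma=n\to\infty$ was studied by Durastanti \cite{D}. His main
result, \cite[Theorem 2.2]{D}, treats data which are positive in a set
$\omega\subset\subset\Omega$ and vanish outside it. It says that the solutions
$u_n$ tend to $1$ in $\omega$, that $f/u_n^n$ is bounded in $L^1(\Omega)$, and
that the limit solves a linear problem whose datum is a measure on
$\partial\omega$. The proof in \cite{D}, the only one we know of, has two main
ingredients. The first is a pointwise lower bound for $u_n$. It comes from a
logarithmic change of unknown, a cut-off function adapted to a
Keller--Osserman condition, and a local De Giorgi--Stampacchia iteration. The
second is the lower bound of \cite{LSW} for the Green function, which gives the
$L^1$ estimate.

We show that neither ingredient is needed if the $L^1$ estimate is proved first.
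The test function $\eta^2/u_n$, with $\eta$ any cut-off function, bounds
$f/u_n^n$ in $L^1_{\rm loc}(\Omega)$. Taking $n$-th roots gives
$\liminf u_n\ge1$ almost everywhere in $\{f>0\}$. The limit measure then
vanishes inside $\omega$ because the limit function is constant there, so no rate of
convergence is required. The only fact from regularity theory that enters, and
it is used in \cite{D} too, is that a linear Dirichlet problem with bounded
datum has a bounded solution. The argument is the same in every dimension and
needs less positivity of $f$. A few more lines give strong convergence of the
whole sequence and identify the limit.

The pointwise lower bound is also used in \cite{D} for data that are positive in
all of $\Omega$. We therefore prove the three companion results
\cite[Theorems 2.3, 2.6 and 2.7]{D} as well. No result of \cite{D} is used.

Each of our tools is classical. The test function $\eta^2/u$ is that of Picone's
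inequality and of Moser's logarithmic estimate \cite{MO}. Reading the boundary
condition through $(u-k)^+$ follows Canino and Degiovanni \cite{CD}. That large
powers act as a penalization and lead to variational inequalities was shown, for
absorption terms, by Boccardo and Murat \cite{BM} and by Dall'Aglio and Orsina
\cite{DO}. In Section \ref{s5} the barrier is a local form of the power
barriers in \cite{LM}, and the change of unknown approximates the logarithmic
one in \cite{D}.

The paper is organized as follows. Section \ref{s2} contains the statements and
Section \ref{s3} the two estimates. In Section \ref{s4} we deduce the main
theorem and its counterpart for positive data. Sections \ref{s5} and \ref{s6}
deal with \eqref{pbB} and are not needed for the main theorem. Section \ref{s7}
comments on the questions raised in \cite{D}.

\subsection*{Notations}
Throughout, $N\ge1$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $C$ stands
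for constants independent of $n$. For $s\geq 0$ and $k>0$ we put
$G_k(s)=(s-k)^+$. A function is \emph{strictly positive} in an open set if it has
a positive essential infimum on each compact subset. The numbering of \cite{D} is
that of the arXiv version.

\section{Assumptions and statement of the results}\label{s2}

The matrix $M$ is measurable, not necessarily symmetric, and for some
$0<\alpha\le\beta$
$$
M(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |M(x)\xi|\le\beta|\xi|
\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\R^N .
$$
We write $a(z,\vp)=\io M(x)\D z\cdot\D\vp$, and we always assume that
$0\le f\in\linf$.

\begin{defin}\label{defsol}
Let $\gamma\ge1$. A solution of \eqref{pb} is a function
$u\in W^{1,2}_{\rm loc}(\Omega)$, strictly positive in $\Omega$, such that
$u^{(\gamma+1)/2}\in\w$ and
\begin{equation}\label{weak}
a(u,\vp)=\io\frac{f\vp}{u^\gamma}\qquad\text{for all }\vp\in C^1_c(\Omega).
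\end{equation}
\end{defin}

By density, \eqref{weak} holds for all $\vp\in\w$ with compact support. The
definition covers the solutions constructed in \cite{BO}, which are those
studied in \cite{D} (see Remark \ref{class}). The main theorem is the following.

\begin{theorem}\label{main1}
Let $\omega\subset\subset\Omega$, and suppose that $f>0$ a.e.\ in $\omega$ and
$f=0$ a.e.\ in $\Omega\setminus\omega$. Let $u_n$ be a solution of \eqref{pb}
with $\gamma=n$. Then $\{u_n\}$ is bounded in $\linf$ and in $\w$, and
$\{f/u_n^n\}$ is bounded in $L^1(\Omega)$. Up to subsequences, $u_n\to u$ weakly
in $\w$ and a.e., and $f/u_n^n\to\mu$ $*$-weakly as measures. The function $u$
is bounded and equals $1$ a.e.\ in $\omega$, the measure $\mu$ is concentrated
on $\partial\omega$, and $u$ is the only solution in $\w$ of
\begin{equation}\label{pblim}
\begin{cases}
-\dive(M(x)\D u)=\mu & \text{in }\Omega,\\
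u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
\end{theorem}

If the supports of the data fill $\Omega$, the boundary condition is lost.

\begin{theorem}\label{main2}
Suppose that $f>0$ a.e.\ in $\Omega$, and let the sets
$\omega_n\subset\subset\Omega$ increase to $\Omega$. Let $u_n$ be a solution of
\eqref{pb} with $\gamma=n$ and datum $f\chi_{\omega_n}$. Then $\{u_n\}$ is
bounded in $\linf$, $u_n\to1$ a.e.\ in $\Omega$, and
$\|f\chi_{\omega_n}/u_n^n\|_1\to\infty$. There is no limit equation: the limit
is not in $W^{1,1}_0(\Omega)$, so it solves \eqref{pblim} for no measure $\mu$.
\end{theorem}

In \cite{D} these two theorems are proved for $f$ strictly positive in $\omega$
and in $\Omega$, respectively. The next two are \cite[Theorems 2.6 and 2.7]{D}.
In both, $M$ is the identity, $u_n$ is a solution of \eqref{pb} with $\gamma=n$,
and
\begin{equation}\label{defv}
v_n=\frac{u_n^{n+1}}{n+1}.
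\end{equation}

\begin{theorem}\label{main3}
Let $f$ be strictly positive in $\Omega$. Then $\{v_n\}$ is bounded in
$\w\cap\linf$. Up to subsequences it converges, weakly in $\w$ and a.e., to a
bounded function $v>0$ such that $|\D v|^2/v\in L^1(\Omega)$ and
\begin{equation}\label{eqv}
\io\D v\cdot\D\vp+\io\frac{|\D v|^2}{v}\,\vp=\io f\vp
\end{equation}
for all $\vp\in\w\cap\linf$.
\end{theorem}

\begin{theorem}\label{main4}
Let $\Omega=(-2,2)$ and $f=\chi_{(-1,1)}$. Then $\{v_n\}$ converges weakly in
$\w$ to
$$
v(t)=\frac{2}{\pi^2}\cos^2\Big(\frac{\pi t}{2}\Big)\,\chi_{(-1,1)}(t).
$$
In $(-1,1)$ this is a smooth solution of $-v''+|v'|^2/v=1$, and $v(\pm1)=0$.
\end{theorem}

\begin{remark}\label{class}
Definition 2.1 of \cite{D} is written with $W^{1,1}$ in place of $W^{1,2}$, but
the proofs there are carried out for the solutions of \cite{BO}. The theorems
have to be read in this way, because the wider class contains unbounded
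solutions. For instance, let $\Omega=B_1\setminus\{0\}\subset\R^2$, let
$\omega\subset\subset\Omega$ be a disc, and let $h\in W^{1,2}_0(B_1)$ solve
$-\Delta h=\chi_\omega$. Then $u=h-\log|x|$ solves $-\Delta u=f/u^\gamma$ in
$\Omega$ with the bounded datum $f=u^\gamma\chi_\omega$, and
$u^{(\gamma+1)/2}\in W^{1,1}_0(B_1)=W^{1,1}_0(\Omega)$.
\end{remark}

\section{Estimates from above and from below}\label{s3}

We begin with a routine check of the admissible test functions.

\begin{lemma}\label{test}
Let $u$ be a solution of \eqref{pb}.
\begin{itemize}
\item[i)] For $k>0$ we have $G_k(u)\in\w$, and \eqref{weak} holds for every
nonnegative $\vp\in\w$ which vanishes a.e.\ in $\{u\le k\}$.
\item[ii)] If $f$ has compact support in $\Omega$, then $u\in\w$ and
\eqref{weak} holds for every $\vp\in\w$.
\end{itemize}
\end{lemma}

\begin{proof}
i) $G_k(u)$ is the composition of $u^{(\gamma+1)/2}$ with a Lipschitz function
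vanishing at $0$, so it is in $\w$. Let $\vp_j\in C^1_c(\Omega)$ tend to $\vp$
in $\w$. The functions $\min(\vp_j^+,\vp)$ have compact support, tend to $\vp$
in $\w$, and vanish with their gradients a.e.\ in $\{u\le k\}$. In $\{u>k\}$
both $\D u$ and $f/u^\gamma$ are square integrable, so \eqref{weak} passes to
the limit.

ii) Now $f/u^\gamma$ is bounded. The choice $\vp=G_k(u)$ and Poincar\'e's
inequality bound $G_k(u)$ in $\w$ independently of $k$. Letting $k\to0$ gives
$u\in\w$, and the rest follows by density.
\end{proof}

To treat Theorems \ref{main1} and \ref{main2} together, let $0\le f_n\le f$, let
$u_n$ be a solution of \eqref{pb} with $\gamma=n$ and datum $f_n$, and put
$$
\mu_n=\frac{f_n}{u_n^n}.
$$
Let $w\in\w$ solve the linear problem $-\dive(M(x)\D w)=f$. Since $f$ is
nonnegative and bounded, so is $w$ (see \cite{S} or
\cite[Theorems 8.1 and 8.16]{GT}).

\begin{prop}\label{above}
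For every $k>0$ we have $u_n\le k+k^{-n}w$ a.e.\ in $\Omega$. In particular
\begin{equation}\label{sup}
\|u_n\|_\infty\le C\qquad\text{and}\qquad
\limsup_{n\to\infty}\|u_n\|_\infty\le1 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{test} we may test with $\vp=(G_k(u_n)-k^{-n}w)^+$. Where $\vp>0$
we have $u_n>k$, hence $\mu_n\le k^{-n}f$. Therefore
$$
\alpha\|\D\vp\|_2^2\le a(u_n,\vp)-k^{-n}a(w,\vp)=\io(\mu_n-k^{-n}f)\,\vp\le0,
$$
and $\vp=0$. To get \eqref{sup}, take first $k=1$ and then any $k>1$.
\end{proof}

The next estimate is the key step.

\begin{prop}\label{below}
The sequence $\{\mu_n\}$ is bounded in $L^1_{\rm loc}(\Omega)$, and $u_n\to1$
a.e.\ in the set $\{\liminf_n f_n>0\}$.
\end{prop}

\begin{proof}
Given $\eta\in C^1_c(\Omega)$, we test with $\eta^2/u_n$, which is in $\w$ and
has compact support. With $X=\eta\,\D u_n/u_n$ we find
\begin{align*}
\io\frac{\mu_n\eta^2}{u_n}&=\io\big(2MX\cdot\D\eta-MX\cdot X\big)\\
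&\le\io\big(2\beta|X||\D\eta|-\alpha|X|^2\big)
\le\frac{\beta^2}{\alpha}\io|\D\eta|^2 .
\end{align*}
Since $u_n\le C$, this proves the first claim.

It follows that $\sum_n n^{-2}\mu_n$ is locally integrable, hence finite a.e.
So for a.e.\ $x$ and all large $n$ we have $\mu_n(x)\le n^2$, that is,
$$
u_n(x)\ge\Big(\frac{f_n(x)}{n^2}\Big)^{1/n}.
$$
The right hand side tends to $1$ if $\liminf_n f_n(x)>0$. Together with
\eqref{sup}, this proves the second claim.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s4}

In both theorems the datum $f_n$ has compact support. By Lemma \ref{test} we may
then test with $u_n$, and \eqref{sup} gives
\begin{equation}\label{energy}
\alpha\|\D u_n\|_2^2\le\io\mu_nu_n\le C\|\mu_n\|_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $f_n=f$, and $\mu_n$ vanishes outside the compact set $\overline\omega$. By
Proposition \ref{below}, $\{\mu_n\}$ is bounded in $L^1(\Omega)$ and $u_n\to1$
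a.e.\ in $\omega$. By \eqref{sup} and \eqref{energy}, $\{u_n\}$ is bounded in
$\linf$ and in $\w$. Thus, along a subsequence, $u_n\to u$ weakly in $\w$ and
a.e., and $\mu_n$ tends $*$-weakly to a nonnegative measure $\mu$ on
$\overline\omega$. We have $0\le u\le1$, $u=1$ a.e.\ in $\omega$, and
\eqref{weak} becomes
$$
a(u,\vp)=\io\vp\,d\mu\qquad\text{for all }\vp\in C^1_c(\Omega).
$$
This is \eqref{pblim}, which has at most one solution in $\w$ because $a$ is
coercive. In the interior of $\omega$ we have $\D u=0$, so the same identity
shows that $\mu$ vanishes there. Hence $\mu$ is concentrated on
$\partial\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $f_n=f\chi_{\omega_n}\to f>0$ a.e. By Propositions \ref{above} and
\ref{below}, $\{u_n\}$ is bounded in $\linf$ and tends to $1$ a.e.\ in $\Omega$.
By Poincar\'e's inequality, $1\notin W^{1,1}_0(\Omega)$. So no subsequence of
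$\{u_n\}$ is bounded in $\w$, and \eqref{energy} forces $\|\mu_n\|_1\to\infty$.
\end{proof}

The two theorems are now proved. The following complement is not in \cite{D}.

\begin{prop}\label{obstacle}
In Theorem \ref{main1} the whole sequences converge, and $u_n\to u$ strongly in
$\w$. If $\mathcal K=\{z\in\w: z\ge1\text{ a.e.\ in }\omega\}$, then $u$ is the
unique solution of the obstacle problem
\begin{equation}\label{vi}
u\in\mathcal K,\qquad a(u,z-u)\ge0\quad\text{for all }z\in\mathcal K .
\end{equation}
\end{prop}

\begin{proof}
For $z\in\mathcal K$, the $L^1$ bound on $\mu_n$ and \eqref{sup} give
$$
a(u_n,u_n-z)=\int_\omega\mu_n(u_n-z)\le C\,(\|u_n\|_\infty-1)^+\to0 .
$$
Let $u$ be the weak limit of a subsequence, so that $u\in\mathcal K$. Since
$a(u,u_n-u)\to0$, the choice $z=u$ shows that the subsequence converges
strongly. Then \eqref{vi} follows by letting $n\to\infty$ for general $z$. Two
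solutions $u,\tilde u$ of \eqref{vi} satisfy $a(u-\tilde u,u-\tilde u)\le0$, so
they coincide. Hence $u$, and with it $\mu$, does not depend on the subsequence.
\end{proof}

\begin{remark}
The pointwise bound \cite[Theorem 3.7]{D}, which we have bypassed, also shows
that $u_n\to1$ locally uniformly in the interior of $\omega$. This is not part
of Theorem \ref{main1}, but it follows from it. Indeed $1-u_n$ is a subsolution
of the homogeneous equation, so \cite[Theorem 8.17]{GT} gives
$\sup_{B_r}(1-u_n)\le C\|(1-u_n)^+\|_{L^2(B_{2r})}\to0$ for concentric balls
with $B_{2r}\subset\omega$. The bound from the other side is \eqref{sup}.
\end{remark}

\section{Proof of Theorem \ref{main3}}\label{s5}

From now on $M$ is the identity, $f_n=f$, and $v_n$ is given by \eqref{defv}. We
use the interior estimates for Poisson's equation in the following form: if
$\{z_n\}$ and $\{\Delta z_n\}$ are bounded in $L^\infty_{\rm loc}(D)$, with $D$
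open, then $\{z_n\}$ is relatively compact in $C^1_{\rm loc}(D)$ (apply
\cite[Theorem 3.9]{GT} to mollifications). The next statement serves for both
remaining theorems.

\begin{prop}\label{local}
The sequence $\{v_n\}$ is bounded in $\w\cap\linf$. Let $v$ be the weak limit of
a subsequence, and let $f$ be strictly positive in an open set $D\subset\Omega$.
Then $v$ is positive and of class $C^1$ in $D$, $|\D v|^2/v\in L^1(D)$, and
\eqref{eqv} holds for all $\vp\in C^1_c(D)$.
\end{prop}

\begin{proof}
\emph{Step 1: global bounds.} Proposition \ref{above} with $k=n^{1/(n+1)}$ gives
$u_n\le k(1+w/n)$, so that $v_n\le(1+w/n)^{n+1}\le e^{2\|w\|_\infty}$. Moreover
$v_n\in\w$, being a multiple of the square of the bounded function
$u_n^{(n+1)/2}\in\w$. By Lemma \ref{test} we may test with $(u_n^n-k^n)^+$ for
any $k>0$. Letting $k\to0$, we obtain
\begin{equation}\label{l1}
\frac{n}{n+1}\io\frac{|\D v_n|^2}{v_n}=n\io u_n^{n-1}|\D u_n|^2\le\io f .
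\end{equation}
Since $v_n\le C$, this bounds $\{v_n\}$ in $\w$. Testing with $u_n^n\vp$, where
$\vp\in C^1_c(\Omega)$, we also get
\begin{equation}\label{eqvn}
\io\D v_n\cdot\D\vp+\frac{n}{n+1}\io\frac{|\D v_n|^2}{v_n}\,\vp=\io f\vp .
\end{equation}

\emph{Step 2: a barrier.} Let $f\ge m>0$ in a ball $B_r(x_0)\subset\subset D$.
In this ball put
$$
\rho=r^2-|x-x_0|^2,\qquad c=\frac{m}{8Nr^2},\qquad
b=\big(c\,(n+1)\rho^2\big)^{\frac1{n+1}} .
$$
Differentiating, we find
$$
-b^n\Delta b=4c\Big(N\rho+2\,\frac{n-1}{n+1}\,|x-x_0|^2\Big)\le8Ncr^2\le f .
$$
The function $\vp=(b-u_n)^+$ has compact support in the ball, because $b$ tends
to zero at its boundary while $u_n$ stays away from zero. Hence
$$
\int_{B_r(x_0)}|\D\vp|^2\le\int_{B_r(x_0)}f\,(b^{-n}-u_n^{-n})\,\vp\le0 .
$$
So $u_n\ge b$, that is, $v_n\ge c\rho^2$ in the ball. Thus $\{1/v_n\}$ is
bounded in $L^\infty_{\rm loc}(D)$.

\emph{Step 3: the limit.} The function $z_n=(n+1)(v_n^{1/(n+1)}-1)$ is an affine
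function of $u_n$, and it satisfies
$$
\log v_n\le z_n\le v_n-1,\qquad -\Delta z_n=f\,v_n^{-\frac{n}{n+1}} .
$$
By Steps 1 and 2, $\{z_n\}$ and $\{\Delta z_n\}$ are bounded in
$L^\infty_{\rm loc}(D)$. Along a further subsequence $z_n\to z$ in
$C^1_{\rm loc}(D)$, and therefore
$$
v_n=\Big(1+\frac{z_n}{n+1}\Big)^{n+1}\to e^z=v\qquad\text{in }C^1_{\rm loc}(D).
$$
We conclude by passing to the limit in \eqref{eqvn} and by using Fatou's lemma
in \eqref{l1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Proposition \ref{local} with $D=\Omega$. Every $\vp\in\w\cap\linf$ is the
limit, in $\w$ and a.e., of a uniformly bounded sequence in $C^1_c(\Omega)$.
Since $|\D v|^2/v\in L^1(\Omega)$, dominated convergence extends \eqref{eqv} to
such $\vp$.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{s6}

It is enough to solve the limit equation; the functions $u_n$ need not be
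computed.

\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{local}, $\{v_n\}$ is bounded in $\w\cap\linf$. Let $v$ be
the weak limit of any subsequence; it is continuous in $[-2,2]$. Each $u_n$ is
affine in $[-2,-1]$ and in $[1,2]$ and vanishes at $\pm2$, so
$v_n(t)\le C(2-|t|)^{n+1}$ in these intervals. Hence $v=0$ for $1<|t|\le2$, and
$v(\pm1)=0$ by continuity.

By Proposition \ref{local} with $D=(-1,1)$, the function $v$ is a positive $C^1$
solution of $v''=|v'|^2/v-1$ in $D$, so it is smooth there. Let $A=v(t_0)>0$ be
its maximum. The function
$$
V(t)=A\cos^2\Big(\frac{t-t_0}{\sqrt{2A}}\Big),\qquad
t\in J=\big\{|t-t_0|<\pi\sqrt{A/2}\,\big\},
$$
solves the same equation with the same Cauchy data at $t_0$. Thus $v=V$ in
$D\cap J$. Each of $v$ and $V$ is positive in its own interval and tends to zero
at the endpoints, so $J=D$. This gives $t_0=0$ and $A=2/\pi^2$. The limit does
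not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Open problems}\label{s7}

Two conjectures are made in \cite[Section 7]{D}, for the Laplacian and for $f$
strictly positive in $\omega\subset\subset\Omega$ and zero elsewhere.

The first is that the limit $u$ of Theorem \ref{main1} is harmonic in
$\Omega\setminus\overline\omega$ and takes, in the classical sense, the values
$1$ on $\partial\omega$ and $0$ on $\partial\Omega$. Harmonicity follows from
\eqref{pblim}. If $\omega$ and $\Omega$ are smooth, then $u$ has these traces,
and the conjecture follows from boundary regularity for harmonic functions. For
arbitrary sets, $u$ is characterized by \eqref{vi}.

The second conjecture includes the claim that the limit $v$ of $\{v_n\}$
vanishes in $\Omega\setminus\omega$. This needs a further assumption on
$\omega$. Take $\Omega=B_3$, $\omega=B_2\setminus\overline{B_1}$ and
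$f=\chi_\omega$. By Step 2 of Proposition \ref{local}, there is $\delta>0$ such
that $v_n\ge\delta$ near $\partial B_{3/2}$ for all $n$. Since $u_n$ is
superharmonic, the same bound holds in $B_{3/2}$, and so $v\ge\delta$ in $B_1$.

We leave open the description of the set $\{v>0\}$ for a general nonnegative
datum $f$.

\end{document}
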